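# Sharp lower bounds for the boundary slope diameter of sums of alternating tangles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a knot $K\subset S^3$, let $\operatorname{Diam}(K)$ be the difference between the largest and smallest finite boundary slopes of orientable essential surfaces in its exterior.

**Previous results.** For Montesinos knots, Ichihara and Mizushima [IM1, IM2] proved
$$2\operatorname{cr}(K)-6\le \operatorname{Diam}(K)\le 2\operatorname{cr}(K),$$
with equality on the right for alternating knots (see also [MMR]). Their proof gives the lower bound $2\operatorname{cr}(K)-4$ when there are at least four tangles. They suggested that the constant 6 is optimal but never attained [IM2, Remark 3.2]. Their argument uses the Hatcher–Oertel classification [HO], which requires rational tangles.

Beyond Montesinos knots the upper bound fails [H]. Adequate knots satisfy $\operatorname{Diam}(K)\ge2\operatorname{cr}(K)$ by Ozawa [O]. For Lee's near-alternating diagrams, which have $c$ crossings and one negative twist region of $r$ crossings, [L] gives $\operatorname{Diam}(K)\ge 2c-2r$.

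**The new result.** We replace rational tangles by arbitrary alternating tangles and find the optimal constant for every number of tangles.

The Tait graph of a diagram has a vertex for each black region and a signed edge for each crossing. A *generalized Montesinos diagram of length $N$* is one whose Tait graph has these properties:

- It is loopless and 2-connected.
- It has non-adjacent vertices $u,v$ whose deletion leaves $N$ components. Each component, with its edges to $u$ and $v$, is a *branch*.
- Within each branch, all edges have the same sign.

Thus the diagram is a cyclic sum of $N$ alternating tangles with reduced prime denominator closures. Every non-alternating Montesinos knot with $N$ non-integral tangles has such a diagram.

**Theorem 1.** *Put $\delta_3=6$ and $\delta_N=2+\frac{2}{N-3}$ for $N\ge4$. If $K$ has a generalized Montesinos diagram of length $N\ge3$ with $c$ crossings, then*
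$$\operatorname{Diam}(K)>2c-\delta_N\ \ge\ 2\operatorname{cr}(K)-\delta_N .$$
*No $\delta_N$ can be decreased, even for Montesinos knots.*

In particular, both suggestions of Ichihara and Mizushima are correct.

The main new tool is Proposition 7. It builds essential surfaces, often of non-integral slope, from the square tilings of Cannon–Floyd–Parry [CFP] and Schramm [Sc]. Our surfaces generalize the extremal edgepath surfaces in [HO, IM2], but we use that classification only to prove optimality. Related quadratic optimization problems appear in [GLV].

## 2. A normal form

For a spanning surface $F$, let $\widetilde F$ be the frontier of its regular neighbourhood in the exterior. Call $F$ essential if $\widetilde F$ is. We use three facts from [O].

- **(O1)** An all-$A$ or all-$B$ state surface is essential if its state graph has no loops.
- **(O2)** A Murasugi sum of essential spanning surfaces is essential.
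- **(O3)** If $F$ has handlebody complement, $\chi(F)<0$, and $\widetilde F$ is incompressible, then $F$ is essential.

The slope of a state surface is $\pm(\text{writhe})\pm(\#A-\#B)$, with universal signs.

Let $\sigma_+$ be the state that separates the black regions at positive edges and joins them at negative edges. Let $\sigma_-$ be the opposite state. These are the all-$A$ and all-$B$ states, so their slopes differ by $2c$.

The circles of $\sigma_+$ bound a neighbourhood of the spanning subgraph of negative edges. A positive edge has an end isolated in this subgraph, so it gives no loop in the state graph. A negative edge gives a loop only if it is a cut edge of the subgraph. A union of two or more branches has no cut edge.

Hence (O1) gives $\operatorname{Diam}(K)\ge2c$ unless, after mirroring, exactly one branch is negative and that branch has a cut edge. Assume this from now on. The slope $s_0$ of $\sigma_-$ is still a boundary slope.

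We use a standard move (cf. [A]). Suppose a negative edge $e=uv$ lies beside a positive branch consisting of one edge in series with a tangle $T$. A strand leaving $T$ passes over both of these crossings, or under both. Swing it across $T$, remove the resulting kink, and turn $T$ through a right angle. The result is a negative branch: the dual of $T$ in series with one edge.

Flype the cut edge to the end of our negative branch and apply this move backwards. We obtain the **normal form**, a diagram with 2-connected Tait graph $G+e$. Here $e=uv$ is negative, and $G=G_1\cup\dots\cup G_N$ consists of positive branches with $c$ edges in total.

Its white checkerboard surface $W$ has slope $s_0$. Indeed, by the slope formula the difference of slopes is local, so we may compute it after deleting the other branches and identifying $u$ with $v$. Then $e$ is a kink with a white lobe, and $W$ is the $\sigma_-$ surface.

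Define the **loss** of a slope $s$ to be $2c-|s-s_0|$. We must find a boundary slope of loss less than $\delta_N$. We may flype $e$ into any gap between branches, or turn the diagram over, without changing the slope of $W$.

Draw $u$ at the bottom and $v$ at the top. Let $G_i$ have the face $f_{i-1}$ on its left and $f_i$ on its right, and let $e$ lie between $f_N$ and $f_0$. Let $d_i\ge2$ be the distance from $u$ to $v$ in $G_i$.

In a given branch, let $p,q$ be the neighbours of $u,v$ on its left boundary, and $p',q'$ those on its right boundary. Call the branch *transparent* if $p=q'$ and $p'=q$. In that case all four are a single cut vertex adjacent to $u$ and $v$, so $d_i=2$.

## 3. Three spanning surfaces

Let $F$ be the black surface of a signed plane graph $\Gamma$. Its complement retracts to a graph $\Theta$ with two vertices $\pm$, one on each side of the projection sphere, and one edge for each face.

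The surface $\widetilde F$ retracts to a graph $\widetilde\Gamma$ with vertices $y^\pm$ and an edge $y^+y'^-$ for each directed edge $y\to y'$ of $\Gamma$. Name the two sides so that this edge maps to the face on the left for positive edges, and to the face on the right for negative edges. Call that face its *label*.

We use Stallings folds [St], as was done for state surfaces in [GP]. If a sequence of folds, each identifying two distinct vertices, ends with an immersion, then the original map is $\pi_1$-injective. Then (O3) applies.

**Lemma 2.** *If two branches have $d_i\ge3$ and a third is not transparent, there is a boundary slope of loss $0$.*

*Proof.* Let $\mathcal M$ be the unknotted Möbius band formed by the rectangle between the regions $u,v$ and the half-twisted band at $e$. In the black surface, replace the discs $u,v$ and the band $e$ by $\mathcal M$. Lift the rest of each branch off $\mathcal M$ as an arch, on either side.

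The result is a state surface whose state differs from that of $W$ exactly at the $c$ positive edges, so its loss is 0. It is a Murasugi sum of $\mathcal M$ with the black surfaces of the graphs $G_i/(u=v)$, which are essential by (O1). By (O2), we may discard all but the three given branches.

The core $C$ of the annulus $\widetilde{\mathcal M}$ is a spine of the complement of $\mathcal M$. Each branch determines two antipodal points of $C$: a point $z_i$ on the side of its arch, and $\bar z_i$. Put the middle arch on the side opposite to the other two. Then each of the three arcs between the $z_i$ contains one $\bar z_j$.

The complement of our surface retracts to $C$ with the graph $\Theta$ of the $i$th summand attached at $z_i$ by its outer vertex. The frontier retracts to the union of:

- the graphs $\widetilde G_i$, with the inner copies of $u,v$ identified; these are immersed;
- a copy of $C$ that detours under each arch, through its two side faces and this inner vertex;
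- for each $i$, an arc joining the outer copies of $u,v$ round the back of $\mathcal M$, with midpoint $\bar z_i$.

Each half of the last arc maps to a half of $C$. This holds because the arc links the core of $\mathcal M$ once, and sliding along $\mathcal M$ exchanges its halves.

Suppose the inner side of an arch is $+$. Its detour folds onto $u^+p^-$ and $v^+q'^-$. After doing this for all arches, the copy of $C$ consists of three arcs. Fold each onto the arc that meets it at $\bar z_j$. Every fold identifies distinct vertices.

Each of $u^-,v^-,p^-,q'^-$ now carries at most one edge in each direction of $C$, provided $p\ne q'$. If the inner side is $-$, the condition is $p'\ne q$. Both conditions hold when $d_i\ge3$. By exchanging all sides if necessary, we meet the condition for the third branch. The result is an immersion. ∎

For a face $h$, let $\operatorname{pr}_h y$ and $\operatorname{su}_h y$ be the predecessor and successor of $y$ on $\partial h$, traversed with $h$ on the left. Along positive edges, the edge labelled $h$ at $y^-$ leads to $(\operatorname{pr}_h y)^+$, and the one at $y^+$ leads to $(\operatorname{su}_h y)^-$.

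Call the faces $f_i$ *main*. For non-adjacent vertices $y,y'$ on main faces we have:

- **(F1)** Distinct faces $h$ at $y$ that are main or contain $y'$ have distinct $\operatorname{pr}_h y$. Otherwise two parallel edges would separate one of them from all main faces.
- **(F2)** If $h$ contains $y,y'$ and some path from $y$ to $y'$ avoids $\operatorname{pr}_h y$ and $\operatorname{pr}_h y'$, then these two vertices share no other face. The path and an arc across $h$ separate them.

The next two arguments are symmetric under exchanging $u\leftrightarrow v$, $+\leftrightarrow-$ and $\operatorname{pr}\leftrightarrow\operatorname{su}$. After the first folds we list only the identifications of $+$ vertices.

**Lemma 3.** *If $N=3$ and $d_1,d_3\ge4$, there is a boundary slope of loss $2$.*

*Proof.* The black surface of $G+e$ has loss 2. Take $p,q$ in $G_1$ and $p',q'$ in $G_3$. Folding the two lifts of $e$ gives the classes
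$$\{p,v\}^-,\quad \{q',u\}^-,\quad\{q,u\}^+,\quad\{p',v\}^+.$$
The next folds give $\{\operatorname{pr}_hp,\operatorname{pr}_hv\}^+$ for common faces $h\ne f_0$ of $p,v$, and $\{\operatorname{pr}_hq',\operatorname{pr}_hu\}^+$ for common faces $h\neq f_3$ of $q',u$.

By (F1) and $d_1,d_3\ge4$, all these classes are disjoint, except that the pairs for $f_1$ and $f_2$ may share a vertex of $G_2$. In that case their other members are interior vertices of $G_1$ and $G_3$, and share no face. By (F2), applied to the paths $p,u,v$ and $q',v,u$, no further fold is possible. ∎

**Lemma 4.** *If $N=3$, $G_1$ is a path of two edges, $d_2\ge3$ and $d_3\ge6$, there is a boundary slope of loss $4$.*

*Proof.* The move of §2 replaces $e\cup G_1$ by a negative path $u,z,v$ between $f_3$ and $f_1$. The new black surface differs from $\sigma_-$ at $c-2$ crossings, so it has loss 4.

Take $p,q,p'$ in $G_2$. Let $a,b$ be the neighbours of $u,v$ on the right boundary of $G_3$. When they are defined, put
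$$a_2=\operatorname{su}_{f_2}a,\quad b_2=\operatorname{pr}_{f_2}b,\quad a_3=\operatorname{pr}_{f_3}a_2,\quad b_3=\operatorname{su}_{f_3}b_2 .$$
The first folds give $\{p,z,b\}^-$ and $\{q,z,a\}^+$. Only the label $f_2$ can now be repeated. If $p,b\in f_2$, we get $\{\operatorname{pr}_{f_2}p,b_2\}^+$. Unless $q\to p$ is an edge of $\partial f_2$, this is a new pair with no other common face, and folding stops.

Suppose $q\to p$ is such an edge. Then $p,q$ are cut vertices of $G_2$, and folding produces these $+$ classes:

1. $\{q,z,a\}$, together with $b_2$ if $b\in f_2$.
2. If $a\in f_2$, the pairs $\{\operatorname{pr}_hb,\operatorname{pr}_ha_2\}$ for common faces $h\ne f_2$ of $b,a_2$. For $h=f_3$ this pair is $\{v,a_3\}$.
3. If $b\in f_2$ and $b_2\in f_3$, the pairs $\{\operatorname{pr}_hu,\operatorname{pr}_hb_3\}$ for common faces $h\neq f_3$ of $u,b_3$. These arise from the class $\{u,b_3\}^-$, which is symmetric to $\{v,a_3\}^+$.

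By (F1) and $d_3\ge6$, the classes in 1 and 2 are pairwise disjoint, and so are those in 1 and 3. Repeated labels at class 1 and at $\{v,a_3\}$ are removed by the folds symmetric to 2 and 3. The other pairs have no repeated labels, by (F2) applied to the paths $a_2,a,u,z,v,b$ and $b_3,b_2,b,v,z,u$.

If both 2 and 3 occur, then $a$ and $b_2$ are cut vertices of $G_3$. The only possible pairs are then $\{v,a_3\}$ and $\{p',\operatorname{pr}_{f_2}b_3\}$, which can meet only in $a_3$. If they do, the three edges labelled $f_2$ at this class have already been folded together. The only other possible common face of $v,p'$ is $f_1$, and no edge at $v^+$ has that label. So folding stops, and every fold has identified distinct vertices. ∎

## 4. Flows

A *flow* is a non-negative rational combination of paths from $u$ to $v$ in $G$. Its *value* is the sum of the coefficients. Write $x_\varepsilon$ and $x_w$ for the amounts passing through an edge $\varepsilon$ and an interior vertex $w\neq u,v$. Call the edge or vertex *saturated* if this amount is at least 1.

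A flow is *balanced of height $t$* if there are closed intervals $I_w\subset[0,t]$ of length $\min(x_w,1)$, with $I_u=\{0\}$ and $I_v=\{t\}$, such that:

- if the flow traverses $\varepsilon$ from $w$ to $w'$, then $\min I_{w'}-\max I_w=\max(x_\varepsilon-1,0)$;
- the ends of an edge carrying no flow have intersecting intervals.

The *vertex modulus* of $G_i$ is
$$R_i=\min\Big\{\sum_w\rho(w)^2:\ \sum_{w\in\pi}\rho(w)\ge1\text{ for every }u\text{–}v\text{ path }\pi\subset G_i\Big\},$$
where the sums run over interior vertices. By Cauchy–Schwarz, $R_i\ge1/(d_i-1)$. The following is the standard duality behind [CFP, Sc].

**Lemma 5.** *For rational $t>0$, there is a flow in $G_i$ of value $tR_i$ with all $x_w\le t$. It is balanced of height $t$ provided all $x_w\le1$. If $R_i=1/(d_i-1)$, it can be taken on a single path.*

*Proof.* By Lagrange multipliers, the minimizer is $\rho=\sum\lambda_\pi1_\pi$, with rational $\lambda_\pi\ge0$ supported on paths of $\rho$-length 1. Pairing with $\rho$ gives $\sum\lambda_\pi=R_i$. Take the flow $t\sum\lambda_\pi\pi$, so that $x_w=t\rho(w)\le t$.

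Let $b_w$ be the least $t\rho$-length of a path from $u$ to $w$, not counting $w$, and set $I_w=[b_w,b_w+x_w]$. Adjacent vertices have intersecting intervals. Along shortest paths the intervals are stacked end to end. The last assertion is the equality case of Cauchy–Schwarz. ∎

We use four balanced flows, each of height $t$ and value $1+t$.

**Flow (0).** Suppose $R=\sum R_i>2$. Put $t=1/(R-1)<1$ and use Lemma 5 in every branch. Nothing is saturated.

**Flows (i)–(iii).** Suppose $N=3$, $G_1$ is transparent with cut vertex $o$, $d_2=3$, and $R'=R_2+R_3\le1$. Note that $R'>1/2$. Use Lemma 5 in $G_2$ and $G_3$. In $G_1$, send an amount $x$ along $u,o,v$. At $u$ and at $v$, split it equally between the two outermost edges if these are distinct.

| Flow | Hypothesis | $t$ | $x$ |
|---|---|---|---|
| (i) | split at both ends | $1$ | $2-R'$ |
| (ii) | split at one end | $1/R'$ | $t$ |
| (iii) | $G_1$ is a path and $d_3\le5$ | $1/(2R'-1)$ | $(1+t)/2$ |

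In each case $1\le x<2$ and $x+tR'=1+t$, and the flow in $G_1$ is balanced of height $t$.

In (i) and (ii), $tR'\le1$, so nothing in $G_2$ or $G_3$ is saturated. In (iii), $R_2\ge\frac12$ and $R_3\ge\frac14$, so $t\le2$. The values in $G_2$ and $G_3$ are then at most $\frac12+\frac t4$ and $\frac12$.

Thus only $o$ and its unsplit edges are saturated, except in the **borderline case** $t=2$, $R_2=\frac12$, $R_3=\frac14$. There we use single paths in $G_2$ and $G_3$, and the path in $G_2$ carries flow 1.

## 5. From flows to essential surfaces

Cutting the exterior $E$ along $W$ gives a handlebody $H$. Its boundary is $\widetilde W\cup A$, where the annulus $A$ is fibred by meridians cut open.

**Lemma 6.** *Let $\Lambda$ be a graph with edges of length $1/m$. Let $\phi:\partial H\to\Lambda$ be transverse to the midpoints of edges and extend to a $\pi_1$-injective map on $H$. Suppose that:*

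*(a) the preimage of the midpoints in $\widetilde W$ is the lift of a system $\alpha$ of $k$ arcs cutting $W$ into discs, called polygons;*

*(b) $A=(\mathbb R/\frac{2k}m\mathbb Z)\times[0,1]$, with meridians $z=\mathrm{const}$, and $\phi(z,r)=\gamma(z+r)$ for a locally isometric loop $\gamma$;*

*(c) the $\alpha$-sides of each lifted polygon determine distinct half-edges of $\Lambda$.*

*Then $K$ has a boundary slope $s$ with $|s-s_0|=2k/m$.*

*Proof.* The preimage of the midpoints consists of curves that are null-homotopic in $H$. They bound disjoint discs, which glue along $\alpha$ to a surface $S\subset E$. By (b), $\partial S$ meets a meridian $m$ times and $\partial W$ $2k$ times, both minimally. This gives the slope.

Let $S'$ be the frontier of $N(S)$. A compressing disc $\Delta$ for $S'$ lies outside $N(S)$. Choose it to meet $W$ minimally. There are no closed intersections, since the polygons are discs.

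An outermost arc cuts off a subdisc in $H$ whose other boundary arc runs along one side of a single disc of $S\cap H$. By (c), the outermost arc has both ends on the same side of its polygon. Surgery along an arc of this kind, outermost in the polygon, reduces $\Delta\cap W$. So $\Delta$ misses $W$, and $\partial\Delta$ is trivial. Hence $S'$ is incompressible.

If no component of $S'$ is essential, all are boundary-parallel annuli. An innermost parallelism region lies outside $N(S)$. It contains a boundary-compressing disc whose arc on $\partial E$ misses $W$. The same argument makes this disc disjoint from $W$. Then two consecutive arcs of $S\cap A$ face each other from the same side of one disc. So $\gamma$ backtracks, contradicting (b). ∎

**Proposition 7.** *Each of the four flows gives a boundary slope of loss*
$$2\sum_\varepsilon\min(x_\varepsilon,1)-2\sum_{w\ne u,v}\min(x_w,1).$$
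*For flows* (0), (i), (ii), (iii) *this equals, respectively,*
$$2+\frac2{R-1},\qquad 6-2R'<5,\qquad 2+2t<6,\qquad 3+t\le5 .$$

*Proof.* We construct the data of Lemma 6.

**Step 1: a tiling.** The support $G^0$ of the flow is an acyclic plane directed graph with one source and one sink. So the incoming edges at each vertex are consecutive, and each face is bounded by two directed paths.

Give each face an abscissa $X_f$, starting with $X_{f_0}=0$ and adding $x_\varepsilon$ on crossing $\varepsilon$ from left to right. An interior vertex $w$ of $G^0$ gets a box $B_w$ of width $x_w$, lying between the abscissae of its left and right faces, with vertical extent $I_w$. A saturated edge gets a box $B_\varepsilon$ of width $x_\varepsilon$ and height $x_\varepsilon-1$ between the boxes of its ends.

These boxes tile $[0,1+t]\times[0,t]$. Let $B_u$ and $B_v$ be the half-planes $Y\le0$ and $Y\ge t$. Each face of $G^0$ becomes a vertical segment, lined by the boxes of its two boundary paths.

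The rest of $G$ consists of *pieces*: single edges with both ends in $G^0$, and components of $G-V(G^0)$ with their incident edges. A piece lies in a face $f$ of $G^0$ and attaches to at least two vertices, whose intervals have a common point. Place the piece at $(X_f,Y)$, where $Y$ is the lowest common point. Its interior vertices get this point as their box.

This placement respects the order of the edges along a vertical side of $B_w$. Indeed, pieces do not cross, and $\min(I_y\cap I_w)$ is non-decreasing, where defined, as $y$ goes round $\partial f$ starting downwards from $w$.

Consequently $\partial B_w$ is divided, in the planar cyclic order at $w$, into horizontal segments of length $x_\varepsilon$ for the edges, and vertical segments for the corners $(w,f)$. Some segments are points.

Regard $f_0$, $f_N$ and the band of $e$ as one face of $W$. Its two descriptions are related by $(0,Y)\sim(1+t,t-Y)$, with the sides $\pm$ exchanged.

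**Step 2: the graph $\Lambda$.** Define maps to the circle $C=\mathbb R/(2t+2)\mathbb Z$ by
$$\theta^+(X,Y)=X+Y,\qquad\theta^-(X,Y)=X-Y-1 .$$
They respect the identification just made, since
$$\theta^+(0,Y)=\theta^-(1+t,t-Y),\qquad \theta^-(0,Y)+2t+2=\theta^+(1+t,t-Y).\tag{1}$$

For interior $w$, let $J_w^+$ be the $\theta^+$-image of the NW–SE diagonal of $B_w$, and $J_w^-$ the $\theta^-$-image of the other diagonal. These are points if $x_w\le1$, and intervals of length $x_w-1$ otherwise. Form $\Lambda$ from $C$ by making one *connection* for each $w$:

- if $x_w<1$, join $J_w^-$ to $J_w^+$ by a new arc of length $1-x_w$;
- if $x_w\ge1$, identify $J_w^-$ with $J_w^+$ by translation.

The identified sets are pairwise disjoint in $C$. Indeed, $J_o^\pm$ have length less than 1, and their midpoints differ by $2Y+1\in[2,2t]$, where $Y$ is the height of the centre of $B_o$. In the borderline case the identifications in $\mathbb R/6\mathbb Z$ are
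$$[\tfrac32,2]\sim[\tfrac92,5],\qquad \tfrac52\sim\tfrac12,\qquad\tfrac72\sim\tfrac{11}2 .$$
Choose $m$ so that all coordinates lie in $\frac1m\mathbb Z$, and subdivide $\Lambda$ accordingly.

The two real intervals $\theta^\pm(B_w)$ and the connection of $w$ form a tree $T_w$ immersed in $\Lambda$. For $P\in\partial B_w$, let $\mu_w(P)$ be the geodesic in $T_w$ from $\theta^-(P)$ to $\theta^+(P)$. Let $\mu_u(X,0)$ run from $X-1$ up to $X$, and let $\mu_v(X,t)$ run from $X+t+1$ down to $X+t$.

These paths have the following two properties. For squares, they follow from $|X+Y|+|X-Y|=2\max(|X|,|Y|)$ in centred coordinates. For a box $[0,x]\times[0,1]$ with $x\ge1$, they follow by gluing the coordinates $X+Y$ and $X-Y+1$ along $[1,x]$.

**(S)** Each $\mu_w(P)$ has length 1. As $P$ moves clockwise round $\partial B_w$, the path slides along itself at unit speed: towards its $+$ end on horizontal sides, and towards its $-$ end on vertical sides.

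**(D)** Read from $\theta^+(P)$, the path starts upwards along $C$ if $B_w$ contains the NE quadrant near $P$, and downwards if it contains the SW quadrant. Otherwise it starts in a *private* direction: along the arc of $w$ or, for saturated $w$, along a branch of $C$ leaving $J_w^-$. The analogous rule holds at $\theta^-(P)$, with SE for upwards and NW for downwards.

In particular, distinct vertices at the same point $P$ give distinct directions.

**Step 3: the map $\phi$.** In each face of $G^0$, join points of equal height on its left and right boundaries by arcs. Each piece lies at a single height, so the arcs at all other heights can be drawn to miss it. This defines a height function $Y$ on every white region $f$. On its two sides $f^\pm\subset\widetilde W$, put $\phi=\theta^\pm(X_f,Y)$. Map the meridian over a point $P$ of the corner $(w,f)$ to $\mu_w(P)$.

Now let $\varepsilon$ go from $w$ to $w'$, with faces $\ell$ on the left and $r$ on the right. By the convention of §3, the side of its white band facing $w$ joins $\ell^+$ to $r^-$. The side facing $w'$ joins $\ell^-$ to $r^+$.

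Let $P_\ell P_r$ be the segment of $\varepsilon$ on $\partial B_w$, and let $\eta^\pm$ be its images under $\theta^\pm$. By (S), as $P$ crosses this segment, $\mu_w(P)$ slides along a path of length $1+x_\varepsilon$ that begins with $\eta^-$ and ends with $\eta^+$.

*Suppose $x_\varepsilon<1$.* This path is $\eta^-\nu_w\eta^+$, where $\nu_w$ has length $1-x_\varepsilon$. Foliate the band by copies of the crossing arc, with total width $1-x_\varepsilon$. Map its two sides to $\nu_w$ and $\nu_{w'}$. Writing a bar for reversal, we have
$$\mu_w(P_r)=\nu_w\eta^+,\qquad \bar\mu_{w'}(P_\ell)=\eta^+\bar\nu_{w'} .$$
Along the strand from $(w,r)$ to $(w',\ell)$, let the meridian slide along $\nu_w\eta^+\bar\nu_{w'}$. This path is reduced: that is clear if $x_\varepsilon>0$, and follows from (D) otherwise. For the other strand use $\bar\nu_{w'}\eta^-\nu_w$.

*Suppose $x_\varepsilon\ge1$.* Shrink the band to the crossing arc. This identifies the two vertical sides of $B_\varepsilon$, reversing height. The definitions of $\phi$ agree there. Indeed, the overlap of $\eta^-$ and $\eta^+$ is both the $\theta^+$-image of the left side read upwards and the $\theta^-$-image of the right side read downwards, and symmetrically at $w'$. The meridians at the two ends of each strand also agree, both being the image of the corresponding diagonal of $B_\varepsilon$.

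Travelling along $K$, the meridian slides towards its $+$ end when the black region is on the left, and towards its $-$ end otherwise. At each crossing the black region changes side and the names $\pm$ are exchanged. So the sliding is always towards the same boundary circle of $A$. This proves (b).

The system $\alpha$ consists of the level arcs and the copies of crossing arcs at odd multiples of $1/2m$. Every unsaturated band contains one. So arcs and polygons pass between faces only through saturated edges, in a chain from left to right. Such a chain cannot close up, because the last branch has no saturated edge. This proves (a).

**Step 4: extension over $H$.** The black regions cut $H$ into two balls. On the boundary of an interior region $w$, the map $\phi$ lifts to the tree $T_w$, so it is null-homotopic.

On the boundary of the region $u$, it lifts to $\mathbb R$ by the formulas for $\theta^\pm$. Because $e$ is negative, this boundary closes up by passing from $f_N^-$ to $f_0^+$, and the lifts agree there by the first identity in (1). For $v$, use $\theta^+$, $\theta^-+2t+2$ and the second identity. So $\phi$ extends over $H$.

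The loops passing through the regions $u$ and $w$, for $w\neq u$, form a basis of $\pi_1H$. For $w=v$ the image goes once round $C$. For interior $w$ it uses the connection of $w$ once and otherwise stays in $C$. Hence $\phi_*$ is an isomorphism.

**Step 5: condition (c).** A *cusp* of a lifted polygon is a component of its intersection with $\partial A$. By (b), cusps correspond bijectively to $\alpha$-sides, and the meridian from a cusp starts along the half-edge of the corresponding side. So we must show that different cusps give different directions.

A face of $G$ has at most one corner at each vertex. For polygons inside one face, the claim therefore follows from (D).

Suppose a polygon is $Q_1\cup Q_2$, with $Q_1$ to the left and $Q_2$ to the right of a saturated edge $\varepsilon$. Cusps at the ends of $\varepsilon$ belong to both parts, so (D) distinguishes them from all others. By (D), the remaining cusps of $Q_1$ point downwards or are private, and those of $Q_2$ point upwards or are private. These two sets belong to different vertices, since $N=3$ and $\varepsilon$ carries the whole flow of its branch. The identifications of $C$ preserve orientation, so all directions are distinct provided the private ones belong to unsaturated vertices.

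This leaves only the borderline case, and there only the polygons at $(\frac32,0)$ and $(\frac32,2)$. Reflection in $Y=1$ exchanges these. For $G^0$, the first is a pentagon made of parts at $(0,\frac12)$, $(\frac32,0)$ and $(\frac52,0)$. By (D), its two lifts have these directions:

- On the sides $(+,-,+)$: both directions of $C$ at $\frac12$, both at $\frac52$, and one added arc.
- On the sides $(-,+,-)$: both directions at $\frac32$, the downward direction at $\frac92$, and two different added arcs.

In each case the five are distinct. Pieces only subdivide the pentagon and add cusps with their own arcs. This proves (c).

**Step 6: the slope.** The total length of $\partial W$ is
$$\frac{2k}m=2\sum_{w\ne u,v}\min(x_w,1)+2\sum_\varepsilon\big(1-\min(x_\varepsilon,1)\big).$$
Lemma 6 gives the stated loss. A path has one more edge than it has interior vertices, so a branch with all $x_w\le1$ contributes twice its value. In (i), (ii) and (iii), the branch $G_1$ contributes $4x-2$, $2x$ and $2$ respectively. The four formulas follow. ∎

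As a check, for $10_{146}$, $10_{140}$, $10_{132}$ and $10_{124}$ the proposition gives losses $\frac{10}3$, $\frac{22}5$, $\frac92$ and $5$. These are the values of $2\operatorname{cr}-\operatorname{Diam}$ in Dunfield's table [D].

## 6. Proof of Theorem 1

**The inequality.** We may assume that $K$ is in normal form and that Lemma 2 does not apply.

If $N\ge4$, at least $N-2$ branches have $d_i=2$, and hence $R_i\ge1$. All $R_i$ are positive, so $R>N-2\ge2$. Flow (0) has loss $2+2/(R-1)<\delta_N$.

Let $N=3$. If $R>2$, flow (0) has loss less than 4. Otherwise at most one branch has $d_i=2$. So two branches have $d_i\ge3$, and the third is transparent.

If the former two both have $d_i\ge4$, flype $e$ between them and apply Lemma 3. If not, arrange that $G_1$ is transparent and $d_2=3$. Then $R'\le1$. Either one of the flows (i)–(iii) exists, or $G_1$ is a path and $d_3\ge6$, in which case Lemma 4 applies. In every case the loss is less than 6.

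**Optimality for $N=3$.** For large $n$, the pretzel knot $P(-3,3,n)$ has crossing number $n+6$ [LT]. By [HO], as recorded in [M], its boundary slopes are $-(2n+6)$, $0$ and $8/(n+1)$. Thus
$$2\operatorname{cr}-\operatorname{Diam}=6-\frac8{n+1}\longrightarrow6 .$$

**Optimality for $N\ge4$.** For $n\ge4$, consider the length $N$ Montesinos knot
$$M\big(-\tfrac13,\ \tfrac1n,\ \tfrac23,\ \tfrac1{n+1},\ \tfrac23,\dots,\tfrac23\big),$$
with $N-3$ entries equal to $\frac23$. Here $R=N-2+\frac1{n-1}+\frac1n$.

We use the terminology of [IM2]. By [IM2, §3.1], the minimal twist is $\tau_{\rm dec}-2\operatorname{cr}$. By Claim 4 in the proof of [IM2, Proposition 4.1], the maximal twist comes from one of three kinds of edgepath system.

- *The monotone type III system.* It is compressible by [HO, Proposition 2.5] (see [IM2, Lemma 2.1(4)]), because its integer vertices sum to $-1$ and $N-2$ of its edgepaths are completely reversible.
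- *A class A type II system.* It contains an increasing vertical edge, which by minimality lies in the tangle $\frac1n$ or $\frac1{n+1}$. The last vertical saddle there can be pushed across a separating disc into a neighbouring tangle. Both neighbours are congruent to $\frac23$ modulo 1. So the saddle then follows either an edge from $\langle j+\frac12\rangle$ to $\langle j\rangle$ or a decreasing vertical edge. The resulting edgepath is not minimal, and the surface is inessential (cf. [HO, Proposition 2.9]).
- *The monotone type I system.* Its twist is $\tau_{\rm dec}-2/(1-1/R)$, by the proof of [IM2, Lemma 3.2].

Hence the type I system is maximal, and
$$2\operatorname{cr}-\operatorname{Diam}=2+\frac2{R-1}\longrightarrow\delta_N\qquad(n\to\infty).\qquad∎$$

## References

[A] C. Adams et al., *Almost alternating links*, Topology Appl. 46 (1992).

[CFP] J. Cannon, W. Floyd, W. Parry, *Squaring rectangles: the finite Riemann mapping theorem*, Contemp. Math. 169 (1994).

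[D] N. Dunfield, *A table of boundary slopes of Montesinos knots*, arXiv:math/9901120.

[GLV] S. Garoufalidis, C. R. S. Lee, R. van der Veen, *The slope conjecture for Montesinos knots*, arXiv:1807.00957.

[GP] D. Girão, J. Purcell, *State graphs and fibered state surfaces*, arXiv:1902.01524.

[H] J. Howie, *Boundary slopes of some non-Montesinos knots*, arXiv:1401.2726.

[HO] A. Hatcher, U. Oertel, *Boundary slopes for Montesinos knots*, Topology 28 (1989), 453–480.

[IM1] K. Ichihara, S. Mizushima, *Crossing number and diameter of boundary slope set of Montesinos knot*, arXiv:math/0510370.

[IM2] K. Ichihara, S. Mizushima, *Lower bounds on boundary slope diameters for Montesinos knots*, arXiv:math/0703252.

[L] C. R. S. Lee, *Jones slopes and coarse volume of near-alternating knots*, arXiv:1708.04900.

[LT] W. B. R. Lickorish, M. Thistlethwaite, *Some links with non-trivial polynomials and their crossing-numbers*, Comment. Math. Helv. 63 (1988).

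[M] T. Mattman, *The Culler–Shalen seminorms of the $(-3,3,4)$ pretzel knot*, arXiv:math/0102049.

[MMR] T. Mattman, G. Maybrun, K. Robinson, *Boundary slope diameter and crossing number of 2-bridge knots*, arXiv:math/0510496.

[O] M. Ozawa, *Essential state surfaces for knots and links*, arXiv:math/0609166.

[Sc] O. Schramm, *Square tilings with prescribed combinatorics*, Israel J. Math. 84 (1993).

[St] J. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983).
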